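\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amssymb,amsfonts}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\ok}{\overline{k}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\id}{{\rm id}}

\begin{document}
\title[Chow-K\"unneth projectors as polynomials]
{Chow-K\"unneth projectors as polynomials\\
in a single correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of M.~Saito's theorem on the existence of
Chow-K\"unneth projectors for smooth projective varieties whose
cohomology below the middle degree has level at most one.
All the projectors are obtained at once, by the Chinese remainder
theorem, from one correspondence which factors through a curve.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
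Fix a perfect field $k$, an algebraic closure $\ok$, and a prime $l$
invertible in $k$.
For a smooth projective $k$-variety $X$ of pure dimension $n$, write
$H^j(X)=H^j(X_{\ok},\bQ_l)$.
A {\it Chow-K\"unneth decomposition} of $X$ is a family of mutually
orthogonal idempotents $\pi_0,\dots,\pi_{2n}\in\CH^n(X\times_kX)_{\bQ}$,
with sum the diagonal, such that $\pi_j$ acts on $H^i(X)$ as
$\delta_{ij}$.
Murre [10] conjectured that such a family always exists.

Following [12], $H^j(X)$ is said to have {\it level} $\le1$ if it
restricts to zero on the complement of a closed subset of codimension
$\ge(j-1)/2$.
The purpose of this note is a simpler proof of the main theorem of
M.~Saito [12].

\medskip\noindent
{\bf Theorem~1.}
{\it If $H^j(X)$ has level $\le1$ for every $j<n$, then $X$ has a
Chow-K\"unneth decomposition over $k$.
It can be chosen so that ${}^t\pi_j=\pi_{2n-j}$ for all $j$.}

\medskip
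The condition is empty for $j\le1$, and it holds for $j=2$ if $H^2(X)$
is spanned by divisor classes.
So the Lefschetz theorem on $(1,1)$-classes gives back the following
results of [9] and [12].

\medskip\noindent
{\bf Corollary.}
{\it Smooth projective surfaces have a Chow-K\"unneth decomposition.
In characteristic $0$, so do smooth projective threefolds with no
nonzero global $2$-form.}

\medskip
The proof in [12] starts from Murre's projectors [9] and proceeds by
induction on $j$.
Each new correspondence is shown to be idempotent modulo rational
equivalence, and is then corrected twice, to become orthogonal to the
earlier projectors and to its own transpose.
A theory of projectors of restricted type controls the corrections.
Vial's proof for algebraically closed subfields of ${\mathbb C}$
([14], Theorem~4.2) also constructs idempotents one degree at a time,
and orthogonalizes them by a non-commutative Gram-Schmidt process.

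These steps are not needed here.
We lift only the grading operator, which is $n-j$ on $H^j(X)$, to a
correspondence $h$ factoring through a curve.
A few lines of linear algebra show that any such $h$ satisfies a
polynomial equation modulo rational equivalence, see (1.3).
The $\pi_j$ are then found in the finite-dimensional {\it commutative}
algebra $\bQ[h]$.
Since the conditions on $h$ are preserved by averaging, the geometry
can be done over $\ok$, and the only identities to be checked in
constructing $h$ are cohomological.
Neither Murre's projectors nor the decomposition theorem is used.

The cohomological construction in Section~2 is not new in substance.
It follows [12], which builds on [9] and [13]; see also [1], [14].
Modulo homological equivalence, projectors were written as polynomials
in Frobenius by Katz and Messing [5], and in a skew-symmetric lift of
the grading operator by Ram\'on Mar\'\i\ ([11], Section~5).
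Lemma~(1.3) is an elementary substitute for Kimura's nilpotence
theorem [6], which is combined with Galois averaging in [15],
Section~1.2.
The relative variant ([12], Theorem~2) is not considered in this note.

Section~1 derives the decomposition from the existence of $h$.
Section~2 constructs $h$.

\bigskip\bigskip
\centerline{\bf 1. Correspondences factoring through curves}

\bigskip\noindent
Except in (1.4) and (2.3), the base field is algebraically closed.
Curves are smooth and projective, but may be disconnected.
We omit Tate twists unless weights are involved.

\medskip\noindent
{\bf 1.1.~Definition.}
For $X$ smooth and projective, let
$R(X)=\bigoplus_i\CH^i(X\times X)_{\bQ}$ be the algebra of
correspondences of all degrees under composition.
Let $I(X)\subset R(X)$ be the set of the $B\circ A$ where
$$A\in\CH^*(X\times C)_{\bQ},\quad B\in\CH^*(C\times X)_{\bQ}$$
for some curve $C$.
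The cycles $A,B$ need not be homogeneous.
Taking disjoint unions of curves shows that $I(X)$ is closed under
sums. Hence it is a two-sided ideal, and it is stable under
transposition.

A correspondence of the form $\alpha\times\beta$ is called a
{\it product cycle}. These compose by the rule
$$(\alpha'\times\beta')\circ(\alpha\times\beta)
=\deg(\beta\cdot\alpha')\,\alpha\times\beta'.\leqno(1.1.1)$$
In particular $\alpha\times\beta=([C]\times\beta)\circ(\alpha\times[x])$
for a point $x$ of a curve $C$, so $I(X)$ contains the product cycles
on $X\times X$.

\medskip\noindent
{\bf 1.2.~Picard varieties.}
For $Y$ smooth and projective, let $P_Y=(\Pic^0_Y)_{\rm red}$.
The Kummer sequence identifies $H^1(Y)$ with the rational Tate module
of $P_Y$. We use three classical facts.

\medskip\noindent
(a) If $C$ is a curve, the action of correspondences gives an
isomorphism
$$\CH^1(C\times Y)_{\bQ}/\langle\text{product cycles}\rangle
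\simeq\Hom(P_C,P_Y)_{\bQ},$$
compatible with the induced maps $H^1(C)\to H^1(Y)$
(Weil; see [13], Theorem~3.9).

\smallskip\noindent
(b) For an abelian variety $P$, the $\bQ$-algebra $\End(P)_{\bQ}$ is
finite-dimensional and semisimple ([8], Section~19).

\smallskip\noindent
(c) Any abelian variety is a quotient of $P_C$ for some connected curve
$C$ (Matsusaka; see [7], Theorem~10.1).

\medskip\noindent
{\bf 1.3.~Lemma.}
{\it Every $h\in I(X)$ is annihilated by a nonzero polynomial in
$\bQ[T]$.}

\medskip\noindent
{\it Proof.}
Write $h=B\circ A$ as in (1.1), and put $g=A\circ B\in R(C)$.
On $C\times C$, the cycles of codimension $0$ and $2$ are sums of
product cycles.
So $R(C)$ modulo the span of the product cycles is $\End(P_C)_{\bQ}$,
which is finite-dimensional.
A linear relation among the images of $g,g^2,\dots$ gives a nonconstant
polynomial $G_1$ with
$$G_1(g)=\alpha_1\times\beta_1+\dots+\alpha_r\times\beta_r.$$
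By (1.1.1), all positive powers of $G_1(g)$ lie in the span of the
$r^2$ cycles $\alpha_s\times\beta_t$.
Hence $G_2(G_1(g))=0$ for a nonconstant polynomial $G_2$.
Setting $G(T)=G_2(G_1(T))$, we get
$$h\circ G(h)=B\circ G(g)\circ A=0.$$

\medskip\noindent
{\bf 1.4.~Proposition.}
{\it Let $X$ be smooth and projective of pure dimension $n$ over a
perfect field $k$.
Suppose that $h\in I(X_{\ok})$ has codimension $n$, satisfies
${}^th=-h$, and acts on $H^j(X)$ as $n-j$ for all $j$.
Then $X$ has a Chow-K\"unneth decomposition over $k$ with
${}^t\pi_j=\pi_{2n-j}$.}

\medskip\noindent
{\it Proof.}
For $\sigma\in\Gal(\ok/k)$, the conjugate $\sigma(h)$ factors through
the conjugate curve, and acts on $H^j(X)$ as
$\sigma h_*\sigma^{-1}=n-j$.
So the average of the finitely many conjugates of $h$ satisfies the
same hypotheses, and we replace $h$ by it.
Base change identifies $\CH^n(X\times_kX)_{\bQ}$ with the Galois
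invariant part of $\CH^n(X_{\ok}\times X_{\ok})_{\bQ}$.
Thus $h\in\CH^n(X\times_kX)_{\bQ}$, and by Lemma~(1.3) we have $F(h)=0$
in this algebra for some nonzero $F\in\bQ[T]$.

Multiplying $F$ by $F(-T)\prod_{i=0}^n(T^2-i^2)$, we may assume that
$F$ is even and vanishes at $-n,\dots,n$. Write
$$F=F_0F_1\cdots F_{2n},$$
where $F_j$ is the highest power of $T-(n-j)$ dividing $F$ if $j\ne n$,
and $F_n$ is the remaining factor.
The $F_j$ are pairwise coprime, and for all $j$ we have
$$F_j(n-j)=0,\qquad F_j(-T)=\pm F_{2n-j}(T).\leqno(1.4.1)$$
By the Chinese remainder theorem there are unique $E_j\in\bQ[T]/(F)$
with $E_j\equiv\delta_{ij}$ modulo $F_i$ for all $i$.
They are orthogonal idempotents with sum $1$. Hence so are their images
$$\pi_j:=E_j(h)\in\CH^n(X\times_kX)_{\bQ}.$$
By (1.4.1), $\pi_j$ acts on $H^i(X)$ as $E_j(n-i)=\delta_{ij}$, and
${}^t\pi_j=E_j(-h)=\pi_{2n-j}$.

\bigskip\bigskip
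\centerline{\bf 2. Construction of the grading correspondence}

\bigskip\noindent
{\bf 2.1.~Proposition.}
{\it Let $X$ be smooth and projective of pure dimension $n$.
Let $j<n$, and suppose that $H^j(X)$ has level $\le1$.

\smallskip\noindent
{\rm(i)} If $j=2p$, then $H^j(X)$ is spanned by classes of algebraic
cycles.

\smallskip\noindent
{\rm(ii)} If $j=2p+1$, then $H^j(X)=\Gamma_*H^1(C)$ for some connected
curve $C$ and some $\Gamma\in\CH^{p+1}(C\times X)_{\bQ}$.}

\medskip\noindent
{\it Proof.}
In both cases $H^j(X)\to H^j(X\setminus Z)$ is zero for a closed subset
$Z$ of codimension $\ge p$.
We enlarge $Z$ to have pure dimension $d=n-p$, and put $i=2n-j$.
By Poincar\'e duality $H^i_c(X\setminus Z)\to H^i(X)$ is zero, so that
$$H^i(X)\hookrightarrow H^i(Z).\leqno(2.1.1)$$
In case (i) we have $i=2d$, and (2.1.1) says that no nonzero element of
$H^i(X)$ is orthogonal to the classes of all the irreducible components
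of $Z$. So these classes span $H^j(X)$.

In case (ii) we have $i=2d-1$, and we use an easy case of Deligne's
weight argument (cf.\ [3], 8.2.7).
By de Jong ([2], Theorem~4.1), each irreducible component of $Z$ is the
image of a generically finite morphism from a connected smooth
projective variety.
Let $\rho:Y\to Z$ be the disjoint union of these morphisms.
Choose a dense open $U\subset Z$ over which $\rho$ is finite and flat,
and put $V=\rho^{-1}(U)$, $W=Y\setminus V$.
Since $Z\setminus U$ and $W$ have dimension $\le d-1$, we have a
commutative diagram with exact rows
$$\begin{CD}
@. H^i_c(U) @>>> H^i(Z) @>>> 0\\
@. @VVV @VVV @.\\
H^{2d-2}(W) @>>> H^i_c(V) @>>> H^i(Y) @.
\end{CD}$$
in which $H^{2d-2}(W)$ is a direct sum of copies of $\bQ_l(1-d)$.
The left vertical map is injective, because its composite with the
trace is multiplication by $\deg\rho$ on each connected component of
$U$.
So the kernel of $H^i(Z)\to H^i(Y)$ is a subquotient of $H^{2d-2}(W)$,
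and has weight $i-1$.
(Weights are defined by Frobenius elements, after spreading out over a
finitely generated ring.)
But $H^i(X)$ is pure of weight $i$ ([4], 3.3.9).
By (2.1.1) the map $H^i(X)\to H^i(Y)$ is therefore injective, and
dually the Gysin map $H^1(Y)\to H^j(X)$ is surjective.

By (1.2)(c) there is a surjection $P_C\to P_Y$ with $C$ a connected
curve. By (1.2)(a) it comes from an element of
$\CH^1(C\times Y)_{\bQ}$, which then maps $H^1(C)$ onto $H^1(Y)$.
We take for $\Gamma$ its direct image in $C\times X$.

\medskip\noindent
{\bf 2.2.~Proposition.}
{\it Under the hypotheses of {\rm(2.1)}, there is $q_j\in I(X)$ of
codimension $n$ which acts on $H^i(X)$ as $\delta_{ij}$ for all $i$.}

\medskip\noindent
{\it Proof.}
Let $\xi$ be a hyperplane class, and let $L\in\CH^{n+1}(X\times X)$ be
its direct image under the diagonal, so that $L$ acts as the product
with $\xi$. The hard Lefschetz theorem ([4], 4.1.1) says that
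$L^{n-j}_*:H^j(X)\to H^{2n-j}(X)$ is bijective.

Suppose $j=2p$. By (2.1)(i) there are
$\alpha_1,\dots,\alpha_r\in\CH^p(X)$ whose classes form a basis of
$H^j(X)$.
The rational matrix $(\deg(\alpha_s\cdot\alpha_t\cdot\xi^{n-j}))$ is
invertible by hard Lefschetz and Poincar\'e duality.
So there are $\beta_t\in\CH^{n-p}(X)_{\bQ}$ with
$\deg(\alpha_s\cdot\beta_t)=\delta_{st}$, and we put
$q_j=\sum_t\beta_t\times\alpha_t$.

Suppose $j=2p+1$, and take $C,\Gamma$ as in (2.1)(ii). Consider
$$a=\Gamma_*:H^1(C)\to H^j(X),\qquad
b=({}^t\Gamma\circ L^{n-j})_*:H^j(X)\to H^1(C).$$
As $a$ is surjective, $b$ is injective by duality and hard Lefschetz.
The composite $ba$ is induced by a divisor class on $C\times C$, hence
by some $\phi\in\End(P_C)_{\bQ}$.
This algebra being semisimple, the right ideal generated by $\phi$ is
generated by an idempotent $\phi\psi$, and then $\phi\psi\phi=\phi$.
Thus $ba\psi_*ba=ba$. Cancelling $b$ on the left and $a$ on the right,
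we obtain
$$a\psi_*b=\id\quad\text{on}\,\,H^j(X).\leqno(2.2.1)$$
Represent $\psi$ by $\Psi\in\CH^1(C\times C)_{\bQ}$.
Subtracting rational multiples of $[x]\times[C]$ and $[C]\times[x]$ for
a point $x\in C$, we may assume that $\Psi$ kills $H^0(C)$ and
$H^2(C)$. Put
$$q_j=\Gamma\circ\Psi\circ{}^t\Gamma\circ L^{n-j}\in I(X).$$
It has codimension $n$, and is the identity on $H^j(X)$ by (2.2.1).
It kills $H^i(X)$ for $i\ne j$, since ${}^t\Gamma\circ L^{n-j}$ maps
$H^i(X)$ to $H^{i-2p}(C)$.

\medskip\noindent
{\bf 2.3.~Proof of Theorem~1.}
Apply Proposition~(2.2) to $X_{\ok}$ for each $j<n$.
By Poincar\'e duality, ${}^tq_j$ is the identity on $H^{2n-j}(X)$ and
zero in the other degrees. Hence
$$h=\sum_{j=0}^{n-1}(n-j)(q_j-{}^tq_j)\in I(X_{\ok})$$
acts on every $H^i(X)$ as $n-i$. It has codimension $n$, and
${}^th=-h$. The theorem now follows from Proposition~(1.4).

\medskip\noindent
{\bf 2.4.~Remark.}
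For $j\ne n$ we have $E_j(0)=0$ in (1.4), so $\pi_j$ is a multiple of
$h$ and lies in the ideal $I(X_{\ok})$.
Thus, as in [12] and [14], the projectors outside the middle degree
factor through curves.

\bigskip\bigskip
\begin{thebibliography}{99}

\bibitem{1}
J.~Achter, S.~Casalaina-Martin and C.~Vial,
On descending cohomology geometrically, arXiv:1410.5376.

\bibitem{2}
A.~J.~de Jong, Smoothness, semi-stability and alterations,
Publ. Math. IHES 83 (1996), 51--93.

\bibitem{3}
P.~Deligne, Th\'eorie de Hodge III,
Publ. Math. IHES 44 (1974), 5--77.

\bibitem{4}
P.~Deligne, La conjecture de Weil II,
Publ. Math. IHES 52 (1980), 137--252.

\bibitem{5}
N.~Katz and W.~Messing, Some consequences of the Riemann hypothesis for
varieties over finite fields, Invent. Math. 23 (1974), 73--77.

\bibitem{6}
S.-I.~Kimura, Chow groups are finite dimensional, in some sense,
Math. Ann. 331 (2005), 173--201.

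\bibitem{7}
J.~S.~Milne, Jacobian varieties, in Arithmetic Geometry (Storrs, 1984),
Springer, New York, 1986, 167--212.

\bibitem{8}
D.~Mumford, Abelian Varieties, Oxford University Press, 1970.

\bibitem{9}
J.~P.~Murre, On the motive of an algebraic surface,
J. Reine Angew. Math. 409 (1990), 190--204.

\bibitem{10}
J.~P.~Murre, On a conjectural filtration on the Chow groups of an
algebraic variety I, II, Indag. Math. 4 (1993), 177--201.

\bibitem{11}
J.~J.~Ram\'on Mar\'\i, On the Lefschetz standard conjecture,
arXiv:math/0703005.

\bibitem{12}
M.~Saito, Chow-K\"unneth decomposition for varieties with low
cohomological level, arXiv:math/0604254.

\bibitem{13}
A.~J.~Scholl, Classical motives, in Motives (Seattle, 1991),
Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 163--187.

\bibitem{14}
C.~Vial, Projectors on the intermediate algebraic Jacobians,
arXiv:0907.3539.

\bibitem{15}
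C.~Vial, Remarks on motives of abelian type, arXiv:1112.1080.

\end{thebibliography}
\end{document}
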